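# A short proof of the classification of compressible matrix algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cramer classified the unital algebras $\mathcal A\subseteq M_n(\mathbb C)$, $n\ge4$, such that $P\mathcal AP$ is an algebra for every orthogonal projection $P$. He deduced that $E\mathcal AE$ is then an algebra for every idempotent $E$. We give a short, self-contained proof that uses only Burnside's theorem and elementary linear algebra. The main step is a dimension count for the compression to a single generic hyperplane.

## 1. The theorem and its history

Write $M_n=M_n(\mathbb C)$. A subalgebra of $M_n$ is *unital* if it contains $I$, and *projection* means orthogonal projection. A subalgebra $\mathcal A$ is *idempotent compressible* if $E\mathcal AE$ is an algebra for every idempotent $E\in M_n$. It is *projection compressible* if this holds for every projection $E$.

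For subspaces $U,W\subseteq\mathbb C^n$ with projections $P_U,P_W$, put
$$[U,W]=P_UM_nP_W=\operatorname{span}\{uw^*:u\in U,\ w\in W\}.$$
This is the set of matrices that have range in $U$ and vanish on $W^\perp$. Such sets are called *$\mathcal{LR}$-algebras*. For an algebra $\mathcal S\subseteq M_2$, put
$$\mathcal T(\mathcal S)=\left\{\begin{pmatrix}S&M\\0&\gamma I_{n-2}\end{pmatrix}:S\in\mathcal S,\ M\in M_{2\times(n-2)},\ \gamma\in\mathbb C\right\}.$$

The classification involves three families.

- **(a)** The unitized $\mathcal{LR}$-algebras $\mathbb CI+[U,W]$.
- **(b)** The algebras $\mathbb CQ_1+\mathbb CQ_3+(Q_1+Q_2)M_n(Q_2+Q_3)$, where $Q_1,Q_2,Q_3$ are projections, possibly zero, with sum $I$.
- **(c)** The two algebras $\mathcal T(\mathcal S)$ with
$$\mathcal S=\left\{\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}:\alpha,\beta\in\mathbb C\right\}\quad\text{or}\quad\mathcal S=\left\{\begin{pmatrix}\alpha&\beta\\0&\alpha\end{pmatrix}:\alpha,\beta\in\mathbb C\right\}.$$

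Families (b) and (c) are the algebras of [C, Example 1.0.1].

**Theorem.** *Let $n\ge4$ and let $\mathcal A$ be a unital subalgebra of $M_n$. The following are equivalent.*

- (o) *$P\mathcal AP$ is an algebra for every projection $P$ of rank $n-1$.*
- (i) *$\mathcal A$ is projection compressible.*
- (ii) *$\mathcal A$ is idempotent compressible.*
- (iii) *$\mathcal A$ belongs to family* (a)*, or one of $\mathcal A,\mathcal A^T$ is similar to an algebra in family* (b) *or* (c).

**Previous work.** Cramer, Marcoux and Radjavi [CMR] introduced the two notions, proved (iii)⇒(ii), and settled the case $n=3$. The equivalence of (i), (ii) and (iii) is the main theorem of Cramer [C, Theorem 7.1.1], and I know of no other proof of it.

Cramer's proof divides the algebras into three types by their block triangular forms. It subdivides each type according to which diagonal blocks are linked, and treats the cases by computing with many specially chosen projections. It relies on the spatial Wedderburn theorem of Livshits, MacDonald, Marcoux and Radjavi [LMMR]. It also uses the dimension bounds for transitive spaces due to Azoff [A] and to Davidson, Marcoux and Radjavi [DMR].

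**What is new.** The contribution of this paper is the proof, which needs none of those results or case computations. We attach an $\mathcal{LR}$-algebra $\mathcal H$ to the largest joint eigenspaces of $\mathcal A$ and $\mathcal A^*$. One generic compression shows that $\mathcal A\cap\mathcal H$ has codimension at most $2$ in $\mathcal H$. Codimension $0$ gives (a) and (b), codimension $1$ gives (c), and codimension $2$ is impossible for $n\ge4$.

The argument uses only the formally weaker hypothesis (o). We also give short proofs of (iii)⇒(ii) and of the equivalence (i)⇔(ii) for $n=3$.

The lemma in Section 3 is a form of [C, Theorem 3.0.1], and its test projection is essentially Cramer's. We prove it in full. The only result we quote is the following.

**Burnside's theorem** [B]. *Let $U$ be a finite-dimensional complex vector space. A unital subalgebra of $\operatorname{End}(U)$ whose only invariant subspaces are $0$ and $U$ equals $\operatorname{End}(U)$.*

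The implications (ii)⇒(i)⇒(o) are trivial. We prove (iii)⇒(ii) and (o)⇒(iii).

## 2. Proof of (iii)⇒(ii)

Let $E$ be an idempotent and put $F=I-E$. Since $EAFBE=EABE-(EAE)(EBE)$, we have
$$E\mathcal AE\text{ is an algebra}\iff EAFBE\in E\mathcal AE\ \text{ for all }A,B\in\mathcal A.\tag{1}$$
Adding scalar matrices to $A$ and $B$ does not change $EAFBE$, because $EF=FE=0$. Property (ii) is preserved by similarity and transposition, so it suffices to check (1) for the listed algebras.

*Families* (a) *and* (b). In case (b), put $U=\operatorname{ran}(Q_1+Q_2)$ and $W=\operatorname{ran}(Q_2+Q_3)$. In both cases we may subtract scalars so that $A$ has range in $U$ and $B$ vanishes on $W^\perp$. Then $AFB\in[U,W]\subseteq\mathcal A$.

*Family* (c). Let $U$ be the invariant subspace $\operatorname{span}\{e_1,e_2\}$, and let $Y=U\cap\operatorname{ran}E$. Subtract a scalar so that $A$ has range in $U$.

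Some $C\in\mathcal A$ with range in $U$ agrees with $AFB$ on $Y$. Indeed, if $BY\subseteq Y$, take $C=0$. Otherwise $Y$ is a line $\mathbb Cv$, and $v,Bv$ span $U$. Then $\mathcal Sv=U$, and we take $C=S\oplus0$, where $S\in\mathcal S$ satisfies $Sv=AFBv$.

The restriction of $AFB-C$ to $\operatorname{ran}E$ takes values in $U$ and vanishes on $U\cap\operatorname{ran}E$. It therefore extends to a linear map $D:\mathbb C^n\to U$ that vanishes on $U$. Then $D\in\mathcal A$ and $AFBE=(C+D)E$, so (1) holds. ∎

## 3. Proof of (o)⇒(iii)

Assume (o). By (1), for every unit vector $x$,
$$P(Axx^*B)P\in P\mathcal AP\qquad\text{for all }A,B\in\mathcal A,\text{ where }P=I-xx^*.\tag{2}$$

An *eigenspace* of $\mathcal A$ is a nonzero subspace of the form
$$\{v:Av=\lambda(A)v\text{ for all }A\in\mathcal A\},$$
where $\lambda$ is a linear functional on $\mathcal A$. Distinct eigenspaces intersect trivially. There are at most $n$ of them, because finitely many distinct functionals take distinct values at some $A$, and $A$ has at most $n$ eigenvalues.

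Call a subspace *scalar for $\mathcal A$* if every $A\in\mathcal A$ acts on it as a scalar, that is, if it is zero or lies in an eigenspace. We use the same terms for $\mathcal A^*=\{A^*:A\in\mathcal A\}$, which also satisfies (o).

**Lemma.** *If $K$ is $\mathcal A$-invariant, then $K$ is scalar for $\mathcal A$ or $K^\perp$ is scalar for $\mathcal A^*$.*

*Proof.* Suppose neither holds. A non-scalar operator moves some vector off its own line. So there are $B\in\mathcal A$ and orthogonal vectors $a,x_1\in K$ with $x_1^*Ba\ne0$. Likewise there are $A\in\mathcal A$ and orthogonal vectors $b,x_2\in K^\perp$ with $b^*Ax_2\ne0$.

Rescale so that $x=x_1+x_2$ is a unit vector. Then $P=I-xx^*$ fixes $a$ and $b$, and $b^*\mathcal Aa=0$. So (2) gives
$$0=(b^*Ax)(x^*Ba)=(b^*Ax_2)(x_1^*Ba),$$
a contradiction. ∎

### Step 1. The largest eigenspaces

Let $L$ be a scalar subspace for $\mathcal A$ of the largest possible dimension $\ell$. Let $R$ be a scalar subspace for $\mathcal A^*$ of the largest possible dimension $r$. Transposition preserves (o) and (iii). It also interchanges $\ell$ and $r$, since $\mathcal A^T$ is the complex conjugate of $\mathcal A^*$. So we may assume $\ell\le r$. Put
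$$U=R^\perp,\qquad W=L^\perp,\qquad\mathcal N=\{A\in\mathcal A:\operatorname{ran}A\subseteq U\}.$$
Then $U$ is $\mathcal A$-invariant, $W$ is $\mathcal A^*$-invariant, and $\mathcal A=\mathbb CI+\mathcal N$.

Suppose that $U$ contains no $\mathcal A$-invariant subspace other than $0$ and $U$. Then $\mathcal A|_U=\operatorname{End}(U)$ by Burnside's theorem. Hence $\mathcal N$ contains $uv^*N=u(N^*v)^*$ for all $u,v\in U$ and $N\in\mathcal N$. These matrices span $\mathcal N$, since $N=P_UN$. So $\mathcal N=[U,\operatorname{span}\mathcal N^*U]$, and $\mathcal A$ belongs to family (a).

We may therefore assume that there is an invariant subspace $K$ with $0\ne K\subsetneq U$. Since $\dim K^\perp>r$, the lemma shows that $K$ is scalar for $\mathcal A$. Thus
$$1\le\ell\le r\le n-2.\tag{3}$$

In particular, $L$ and $R$ are eigenspaces of $\mathcal A$ and $\mathcal A^*$ respectively. Define linear functionals $\lambda,\rho$ on $\mathcal A$ by
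$$Av=\lambda(A)v\quad(v\in L),\qquad w^*A=\rho(A)w^*\quad(w\in R).$$
Then $\mathcal N=\ker\rho$. Put
$$\mathcal H=[U,W],\qquad\mathcal I=\mathcal A\cap\mathcal H=\ker\lambda\cap\ker\rho,\qquad d=\dim\mathcal H/\mathcal I.$$
Since $U$ and $L$ are invariant, both $\mathcal H$ and $\mathcal I$ are closed under left and right multiplication by $\mathcal A$.

### Step 2. A generic hyperplane

Fix a unit vector $x$ that neither lies in nor is orthogonal to any eigenspace of $\mathcal A$ or $\mathcal A^*$. This is possible because, by (3), we need only avoid finitely many proper subspaces. From now on $P=I-xx^*$.

The invariant subspace $\mathcal Ax$ contains $x$, so it is not scalar for $\mathcal A$. By the lemma, $Z=(\mathcal Ax)^\perp$ is scalar for $\mathcal A^*$. Every eigenspace $G$ of $\mathcal A^*$ satisfies $G\cap Z=G\cap x^\perp$, and this intersection is nonzero exactly when $\dim G\ge2$. But $Z$ meets at most one eigenspace nontrivially. Since $R$ has the largest dimension, it follows that
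$$R\text{ is the only eigenspace of }\mathcal A^*\text{ that can have dimension}\ge2.\tag{4}$$
If $Z\neq0$, the eigenspace containing $Z$ has dimension at least $2$, so it is $R$. In all cases $Z\subseteq R$, that is, $U\subseteq\mathcal Ax$.

The same argument for $\mathcal A^*$ gives $W\subseteq\mathcal A^*x$. So every $uw^*$ with $u\in U$ and $w\in W$ has the form $Axx^*B$ with $A,B\in\mathcal A$. By (2), $P\mathcal HP\subseteq P\mathcal AP$. Choosing preimages on a basis of $\mathcal H$, we obtain a linear map
$$\Phi:\mathcal H\to\mathcal A\qquad\text{with}\qquad P\,\Phi(X)\,P=PXP\quad(X\in\mathcal H).\tag{5}$$

### Step 3. The dimension count

Since $x$ is not orthogonal to $R$, we have $x\notin U$, so $P$ is injective on $U$. It follows that *the map $X\mapsto PXP$ is injective on $\mathcal H$*. Indeed, if $X\in\mathcal H$ and $PXP=0$, then $XP=0$. So $X$ vanishes on $x^\perp+L$, which is all of $\mathbb C^n$.

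If $\lambda(\Phi(X))=\rho(\Phi(X))=0$, then $\Phi(X)\in\mathcal I\subseteq\mathcal H$. By (5) and injectivity, $X=\Phi(X)\in\mathcal I$. Thus
$$\ker(\lambda\circ\Phi)\cap\ker(\rho\circ\Phi)\subseteq\mathcal I,\qquad\text{and so}\qquad d\le2.\tag{6}$$

If $\ell\ge2$, choose $0\ne v\in L\cap x^\perp$. Applying (5) to $v$ gives $\lambda(\Phi(X))v=PXv=0$. If $r\ge2$, multiply (5) on the left by $w^*$, where $0\ne w\in R\cap x^\perp$, to get $\rho(\Phi(X))w^*=0$. Hence
$$\ell\ge2\ \Rightarrow\ \lambda\circ\Phi=0,\qquad\qquad r\ge2\ \Rightarrow\ \rho\circ\Phi=0.\tag{7}$$

### Step 4. The case $d=0$

Here $\mathcal H=\ker\lambda\cap\ker\rho$. If $\lambda=\rho$, then $\mathcal A=\mathbb CI+\mathcal H$ belongs to family (a).

Suppose $\lambda\ne\rho$. Then $L\perp R$, because $\lambda(A)w^*v=w^*Av=\rho(A)w^*v$ for $v\in L$ and $w\in R$. Put $Q_1=P_L$, $Q_3=P_R$ and $Q_2=I-Q_1-Q_3$. Every $A\in\mathcal A$ satisfies
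$$A-\lambda(A)Q_1-\rho(A)Q_3\in\mathcal H=(Q_1+Q_2)M_n(Q_2+Q_3).$$
The functionals $\lambda$ and $\rho$ are linearly independent, since they are distinct and both equal $1$ at $I$. Hence $\mathcal A=\mathbb CQ_1+\mathbb CQ_3+\mathcal H$ belongs to family (b).

### Step 5. The case $d>0$

By (6), (7) and $\ell\le r$, we now have $\ell=1$. So $\dim W=n-1$.

**Claim.** *If $\mathcal K$ is a hyperplane of $\mathcal H$ with $\mathcal K\mathcal A\subseteq\mathcal K$, then $r=n-2$, $R\subseteq W$ and $[U,R]\subseteq\mathcal K$.*

*Proof.* For $u\in U$, the subspace $W_u=\{w\in W:uw^*\in\mathcal K\}$ is $\mathcal A^*$-invariant and has codimension at most $1$ in $W$.

Suppose $W_u\ne W$. Then $W_u^\perp$ is $\mathcal A$-invariant and has dimension $2>\ell$. By the lemma, $W_u$ is scalar for $\mathcal A^*$. Since $\dim W_u=n-2\ge2$, (4) and (3) give $W_u=R$.

This happens for at least one $u$, because $\mathcal K\ne\mathcal H$. So $r=n-2$ and $R\subseteq W$. Every $W_u$ equals $R$ or $W$, and therefore contains $R$. ∎

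*We first exclude $d=2$.* In that case $\ell=r=1$ by (6) and (7), so the claim applies equally to $\mathcal A^*$ and $\mathcal H^*$. The left multiplications by $\mathcal A$ commute with the right multiplications on the two-dimensional space $\mathcal H/\mathcal I$.

If some left multiplication is non-scalar, it has a one-dimensional eigenspace, and all right multiplications preserve this line. Otherwise all left multiplications preserve every line. The preimage of such a line is a hyperplane $\mathcal K\subseteq\mathcal H$ with $\mathcal K\mathcal A\subseteq\mathcal K$ or $\mathcal K^*\mathcal A^*\subseteq\mathcal K^*$. In either case the claim gives $1=n-2$, contradicting $n\ge4$.

*So $d=1$*, and the claim applies to $\mathcal K=\mathcal I$. It gives $\dim U=2$, $L\subseteq U$ and $[U,U^\perp]\subseteq\mathcal A$. In an orthonormal basis with $e_1\in L$ and $e_2\in U$, we therefore have
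$$\mathcal N=\left\{\begin{pmatrix}S&M\\0&0\end{pmatrix}:S\in\mathcal S,\ M\in M_{2\times(n-2)}\right\},$$
where $\mathcal S=\mathcal N|_U$ is an algebra of upper triangular matrices. Since $r=n-2\ge2$, (7) shows that $\Phi$ takes values in $\mathcal N$.

Neither diagonal entry vanishes identically on $\mathcal S$:

- The first entry is $\lambda$. By (6), $\lambda\circ\Phi\ne0$, because $\rho\circ\Phi=0$ and $d>0$.
- For the second entry, take $0\ne v\in U\cap x^\perp$. The line $L$ is not orthogonal to $x$, so $v\notin L$, and some $X\in\mathcal H$ fixes $v$. By (5), $P\Phi(X)v=Pv$. Since $P$ is injective on $U$, we get $\Phi(X)v=v$. So the second diagonal entry of $\Phi(X)$ is $1$.

A vector space is not the union of two proper subspaces, so $\mathcal S$ contains an invertible matrix. By Cayley–Hamilton it contains $I_2$. Hence $\mathcal A=\mathbb CI+\mathcal N=\mathcal T(\mathcal S)$.

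Finally, $\mathcal I$ is the kernel of the nonzero functional $\lambda|_{\mathcal N}$, so
$$\dim\mathcal S+2(n-2)=\dim\mathcal N=\dim\mathcal I+1=\dim\mathcal H=2(n-1).$$
Thus $\mathcal S$ is spanned by $I_2$ and one non-scalar matrix. Putting that matrix in Jordan form shows that $\mathcal A$ is similar to an algebra in family (c). This completes the proof of the theorem. ∎

**Remark.** Only the last change of basis can be non-unitary. Before making it, we may take the non-scalar matrix to be $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&t\\0&0\end{smallmatrix}\right)$ with $t\in\mathbb C$. So the proof also gives Cramer's classification up to transposition and unitary equivalence [C, Corollary 7.1.5].

## 4. The two notions agree for every $n$

Cramer combines his theorem with the classification for $n=3$ in [CMR] to obtain the following statement [C, Theorem 7.1.2]. That second classification can also be avoided.

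**Corollary.** *For every $n$, a unital subalgebra of $M_n$ is projection compressible if and only if it is idempotent compressible.*

*Proof.* Compressions by idempotents of rank $0$, $1$ or $n$ are always algebras. By the theorem, it remains to consider a projection compressible unital algebra $\mathcal A\subseteq M_3$ and an idempotent $E$ of rank $2$.

Section 2 and Steps 1–3 did not use $n\ge4$. So either $\mathcal A$ belongs to family (a), and we are done, or $\ell=r=1$ by (3). In the latter case $\dim\mathcal A\ge\dim P\mathcal HP=\dim\mathcal H=4$.

From here on we use only that $\mathcal A$ is a unital algebra of dimension at least $4$. After a similarity, we may therefore assume $E=\operatorname{diag}(1,1,0)$. Write
$$A=\begin{pmatrix}A_0&y_A\\z_A^*&c_A\end{pmatrix},\qquad\mathcal S=\{A_0:A\in\mathcal A\}\subseteq M_2.$$
We must show that $\mathcal S$ is an algebra. It contains $I_2$, so this is automatic unless $\dim\mathcal S=3$, which we now assume.

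Since $\dim\mathcal A>3$, some nonzero $C\in\mathcal A$ has $C_0=0$. If $y_C=z_C=0$, then $E\in\mathcal A$ and we are done. Transposing if necessary, assume $y_C\ne0$.

The subspace $K=\{v\in\mathbb C^3:e_3^*\mathcal Av=0\}$ is $\mathcal A$-invariant and lies in $\operatorname{ran}E=\mathbb C^2$.

- If $K=\mathbb C^2$, then $\mathcal S=\mathcal A|_K$ is an algebra.
- If $\dim K=1$, then $\mathcal S$ lies in the three-dimensional algebra of $2\times2$ matrices preserving $K$, and so equals it.
- If $K=0$, then $z_A$ ranges over all of $\mathbb C^2$. Since $(CA)_0=y_Cz_A^*$, the space $\mathcal S$ contains the three-dimensional algebra $\mathbb CI_2+[\mathbb Cy_C,\mathbb C^2]$, and so equals it. ∎
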